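# A short proof of the nonmonotone phase transition in a controlled loss network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luen, Ramanan and Ziedins determined when a tree loss network, carrying unicast calls and at most one multicast call per node, has more than one Gibbs measure. We give a short, self-contained proof of their theorem. The main step is an exact formula for the slope of the tree recursion at its fixed point in terms of any orbit of period two. By Chebyshev's sum inequality, this slope exceeds 1 in absolute value. We also prove directly their criterion relating uniqueness to convergence of the recursion, for general controls. One direction of that criterion needs a repulsiveness condition on the weights, which the original proof uses but the original statement omits. An example shows that the condition cannot be dropped.

## 1. Introduction

Section 1.1 defines the model, Section 1.2 states the results and compares the proof with earlier ones, and Section 1.3 gives the plan of the paper.

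### 1.1. Description of the model

The model comes from [9] and adds admission controls to the multicasting network of [11]. Let $T=(V,E)$ be the $(q+1)$-regular tree, $q\ge2$, and give every link capacity $C$. A unicast call uses one unit of capacity on one link. A multicast call at a node uses one unit on every link at that node. Positive integers $C_V,C_E\le C$ limit the numbers of calls of the two types.

Put $S=\{0,\dots,C_V\}$. A configuration $\omega\in S^V\times\{0,\dots,C_E\}^E$ is *feasible* if
$$\omega_v+\omega_{vw}+\omega_w\le C\qquad\text{for all }vw\in E.$$
Fix nonnegative weights $(\nu_i)_{i\in S}$ and $(\lambda_i)_{0\le i\le C_E}$, normalized by $\nu_0=\lambda_0=1$. The main examples are $\lambda_i=\lambda^i/i!$ (Poisson weights) and $\lambda_i=\lambda^i$ (processor sharing), with $\lambda>0$.

A *Gibbs measure* is a probability measure on feasible configurations with the following property. For every finite $U\subset V\cup E$, given the configuration outside $U$, each feasible completion has probability proportional to
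$$\prod_{v\in U\cap V}\nu_{\omega_v}\prod_{e\in U\cap E}\lambda_{\omega_e}.$$

### 1.2. Main results and related prior work

Let $\Lambda_n=\lambda_0+\dots+\lambda_n$. For $i,j\in S$, let
$$M(i,j)=\sum_{0\le k\le C_E,\ i+k+j\le C}\lambda_k$$
be the total weight of a link whose endpoints carry $i$ and $j$ calls. We identify $\xi\in\mathbb R_+^{C_V}$ with $(1,\xi)\in\mathbb R_+^S$. The random field map of [9, (1.6)] is then
$$\Phi_i(\xi)=\nu_i\left(\frac{(M\xi)(i)}{(M\xi)(0)}\right)^q,\qquad 1\le i\le C_V.$$
Put $\xi^{(n)}=\Phi^n(\mathbf 0)$. We call the weights *repulsive* if
$$M(i,j)M(k,l)\le M(i,l)M(k,j)\qquad\text{whenever }i<k,\ j<l.\tag{1.1}$$

**Theorem 1.1.**

1. *For any weights, if the Gibbs measure is unique, then $\xi^{(n)}$ converges, and its limit is the only fixed point of $\Phi$.*
2. *For repulsive weights, if $\xi^{(n)}$ converges, then the Gibbs measure is unique.*

This is Theorem 1.1 of [9], with hypothesis (1.1) made explicit. In [9], that inequality is asserted after equation (3.8) with no restriction on the weights, but it can fail, and without it the second statement is false (Example 5.2). It does hold under Assumption 1.1 of [9], and for both families of weights above, whatever the controls and node weights (Lemma 5.1).

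The phase transition theorem needs no such amendment. Take $C_V=1$, $C_E=C\ge2$ and $\nu=\nu_1>0$. Write
$$a=\Lambda_C,\qquad b=\Lambda_{C-1},\qquad c=\Lambda_{C-2},$$
and define
$$J(\alpha)=\alpha\left(\frac{a+b\alpha}{b+c\alpha}\right)^q,\qquad Q(\alpha)=bc\,\alpha^2+\big[(1-q)b^2+(1+q)ac\big]\alpha+ab.$$

**Theorem 1.2** ([9, Theorem 1.2]). *Suppose that $b^2>ac$. If*
$$(q+1)^2ac<(q-1)^2b^2,\tag{1.2}$$
*then $Q$ has roots $0<\alpha_-<\alpha_+$, and there are multiple Gibbs measures exactly when $J(\alpha_-)<\nu<J(\alpha_+)$. If (1.2) fails, the Gibbs measure is unique for every $\nu$.*

The hypothesis $b^2>ac$ is Assumption 1.1 of [9] at the given capacity, and (1.2) is Condition A there.

The proof in [9] has two stages. It first constructs a bijection with the Gibbs measures of a model on the nodes alone, and applies a theorem of Zachary [14]. It then computes three derivatives of $\Phi$, checks that the Schwarzian derivative is negative, and quotes a global stability theorem.

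When $C_V=1$, the node model is an antiferromagnetic two-spin system. For such systems, uniqueness is known to be equivalent to $|\Phi'|\le1$ at the fixed point. Li, Lu and Yin [8] attribute this to Kelly [7] and to Martinelli, Sinclair and Weitz [10]; see also [3, 5]. The difficulty is to pass from a local condition on the slope to global convergence, including at the threshold. Sinclair, Srivastava and Thurley [12] and Li, Lu and Yin [8] obtain contraction after specially chosen changes of variable, which also yields strong spatial mixing. For the hard core model, the usual argument shows that $\Phi\circ\Phi$ is S-shaped and studies its fixed points [1, 4].

Here the passage from local to global is the single identity (4.3). It needs no higher derivative, change of metric or stability theorem, and the threshold is not a separate case. The idea behind it is classical: Möbius maps preserve cross-ratios, while maps of negative Schwarzian derivative expand them [2, 13]. For our map, the expansion along an orbit of period two turns out to be Chebyshev's sum inequality. We do not know of an earlier use of this observation.

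The proof of Theorem 1.1 follows Zachary's method of ordering boundary vectors [14]. We sum over the links inside the recursion, so no correspondence between two models is needed. None of the results cited above is used in the proofs.

### 1.3. Outline of the paper

Section 2 derives the recursion on finite trees. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 examines the hypothesis on the weights, and Section 6 contains concluding remarks.

## 2. Distributions on finite trees

Fix a root $o$, and call the distance $|v|$ from $o$ the *level* of $v$. Every node other than $o$ has $q$ children. Let $B_n$ consist of the nodes of level at most $n$ and the links between them.

A *boundary condition* at level $n\ge1$ is a family $p=(p_v)_{|v|=n}$ of nonzero vectors in $\mathbb R_+^S$. It defines a probability measure on the feasible configurations of $B_n$ by
$$\mu_n^p(\omega)\ \propto\ \prod_{|v|<n}\nu_{\omega_v}\prod_{e\in B_n\cap E}\lambda_{\omega_e}\prod_{|v|=n}p_v(\omega_v).$$
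The total weight is positive, since any values at level $n$ can be completed by zeros.

Extend $p$ to the levels $n-1,\dots,1$ by
$$p_v(i)=\nu_i\prod_{w\text{ child of }v}\frac{(Mp_w)(i)}{(Mp_w)(0)}.\tag{2.1}$$
The denominators are positive because $M(0,j)\ge1$ for all $j\in S$. Each new vector has $p_v(0)=1$. If all children of $v$ carry the same vector $\xi$, then $p_v=\Phi(\xi)$.

**Lemma 2.1.** *For $1\le m\le n$, the marginal of $\mu_n^p$ on $B_m$ is $\mu_m^p$, the measure defined by the vectors at level $m$.*

*Proof.* By induction it suffices to take $m=n-1$. Let $|v|=n-1$. For each child $w$ of $v$, summing over $\omega_{vw}$ and $\omega_w$ produces the factor $(Mp_w)(\omega_v)$. The product of these factors with $\nu_{\omega_v}$ is a constant multiple of $p_v(\omega_v)$. ∎

## 3. Gibbs measures

This section proves Theorem 1.1. Two standard facts connect the measures $\mu_n^p$ with the infinite tree.

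**(G1)** *The marginal of a Gibbs measure on $B_n$ is a mixture of measures $\mu_n^p$.* Indeed, apply the definition with $U$ equal to $B_n$ minus the nodes of level $n$. The conditional law on $B_n$ is $\mu_n^p$, where $p_v$ is the point mass at $\omega_v$.

**(G2)** *Any sequence of measures $\mu_n^p$, with $n\to\infty$ and $p$ depending on $n$, has a subsequence that converges on every ball, and the limit is a Gibbs measure.* The subsequence comes from a diagonal argument. The Gibbs property is a collection of linear identities between probabilities of cylinder events. Each of them holds for $\mu_n^p$ once $n$ is large, and so holds in the limit. In particular, a Gibbs measure exists.

**Lemma 3.1.** *If the Gibbs measure is unique, then $\Phi$ has exactly one fixed point, and every orbit of $\Phi$ converges to it.*

*Proof.* Let $\mu$ be the Gibbs measure, and let $\xi\in\mathbb R_+^{C_V}$. Place $\xi$ at every node of level $n+1$. By (G2), the resulting measures $\mu_{n+1}^\xi$ converge to $\mu$ on every ball.

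Let $A_k$ be the event that the configuration on $B_1$ equals $k$ at one fixed neighbor of $o$ and $0$ elsewhere. Then $\mu(A_0)>0$, by (G1) at level 2 and Lemma 2.1. The vectors at level 1 all equal $\Phi^n(\xi)$, so Lemma 2.1 gives
$$\big(\Phi^n(\xi)\big)_k=\frac{\mu_{n+1}^\xi(A_k)}{\mu_{n+1}^\xi(A_0)}\longrightarrow\frac{\mu(A_k)}{\mu(A_0)}.$$
This limit does not depend on $\xi$. It is a fixed point by continuity, and there can be no other. ∎

**Lemma 3.2.** *Assume (1.1), and let $p$ be any boundary condition at level $n$. If $|v|=m$ with $1\le m<n$, then each coordinate of $p_v$ lies between the corresponding coordinates of $\xi^{(n-m-1)}$ and $\xi^{(n-m)}$.*

*Proof.* For $h,h'\in\mathbb R_+^S$, write $h\preceq h'$ if $h(i)h'(k)\ge h(k)h'(i)$ for all $i<k$. This is the likelihood ratio order (see [6]). Expanding the left side shows that
$$
\begin{aligned}
&(Mh)(i)(Mh')(k)-(Mh)(k)(Mh')(i)\\
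&\qquad=\sum_{j<l}\big[M(i,j)M(k,l)-M(i,l)M(k,j)\big]\big[h(j)h'(l)-h(l)h'(j)\big].
\end{aligned}
$$
By (1.1), $h\preceq h'$ therefore implies $Mh'\preceq Mh$. The relation $\preceq$ is preserved by coordinatewise products and by rescaling. Hence the recursion (2.1) reverses it. If $\xi\preceq p_w$ for all children $w$ of $v$, then $p_v\preceq\Phi(\xi)$, and the same holds with both relations reversed.

Now $\xi^{(0)}=(1,0,\dots,0)$ satisfies $\xi^{(0)}\preceq h$ for every $h$. Thus $\xi^{(0)}\preceq p_v\preceq\xi^{(1)}$ at level $n-1$. It follows that $\xi^{(2)}\preceq p_v\preceq\xi^{(1)}$ at level $n-2$, and so on. All these vectors have zeroth coordinate 1, so taking $i=0$ in the definition of $\preceq$ gives the coordinatewise bounds. ∎

*Proof of Theorem 1.1.* The first statement is contained in Lemma 3.1. For the second, suppose that $\xi^{(n)}\to\xi^*$, and fix $m\ge1$. By Lemma 3.2, the vectors at level $m$ tend to $\xi^*$ as $n\to\infty$, uniformly over boundary conditions $p$ at level $n$. By Lemma 2.1, the marginal of $\mu_n^p$ on $B_m$ then tends to $\mu_m^{\xi^*}$, uniformly in $p$. By (G1), every Gibbs measure has marginal $\mu_m^{\xi^*}$ on $B_m$. These marginals determine the measure. ∎

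## 4. Analysis for the case $C_V=1$, $C_E=C$

Throughout this section $b^2>ac$. Since $M=\begin{pmatrix}a&b\\b&c\end{pmatrix}$, condition (1.1) holds, and
$$\Phi(t)=\nu g(t)^q,\qquad g(t)=\frac{b+ct}{a+bt}.$$
The difference quotients of $g$ are
$$g[t,t']:=\frac{g(t)-g(t')}{t-t'}=-\frac{b^2-ac}{(a+bt)(a+bt')},\tag{4.1}$$
where $g[t,t]$ means $g'(t)$. So $g$ and $\Phi$ are positive and strictly decreasing on $[0,\infty)$, and $J(t)=t/g(t)^q$ increases strictly from $0$ to $\infty$. Consequently $\Phi$ has a unique fixed point $z>0$, determined by
$$J(z)=\nu.\tag{4.2}$$

The next lemma is the main step.

**Lemma 4.1.** *If $0\le x<z<y$, with $\Phi(x)=y$ and $\Phi(y)=x$, then $|\Phi'(z)|>1$.*

*Proof.* Put $r=g(y)/g(z)$, $s=g(x)/g(z)$ and $\kappa=g(z)/z$. Then $0<r<1<s$, $x=zr^q$ and $y=zs^q$. Hence
$$g[x,y]=-\kappa\,\frac{s-r}{s^q-r^q},\qquad g[x,z]=\kappa\,\frac{s-1}{r^q-1},\qquad g[y,z]=\kappa\,\frac{r-1}{s^q-1}.$$
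The product form of (4.1) gives $g'(z)\,g[x,y]=g[x,z]\,g[y,z]$. Since $\Phi'(z)=qg'(z)/\kappa$, we obtain
$$|\Phi'(z)|=\frac{q\sum_{i=0}^{q-1}r^is^{q-1-i}}{\Big(\sum_{i=0}^{q-1}r^i\Big)\Big(\sum_{i=0}^{q-1}s^{i}\Big)}.\tag{4.3}$$
Both $r^i$ and $s^{q-1-i}$ decrease strictly in $i$, so the right side exceeds 1 by Chebyshev's sum inequality. Explicitly, the numerator minus the denominator equals
$$\sum_{0\le i<j\le q-1}(r^i-r^j)(s^{q-1-i}-s^{q-1-j})>0.\qquad∎$$

**Lemma 4.2.** *The sequence $\xi^{(n)}$ converges if and only if $|\Phi'(z)|\le1$.*

*Proof.* Since $\Phi$ is strictly decreasing and $\xi^{(0)}=0$, we have $\xi^{(2n)}<z<\xi^{(2n+1)}$ for all $n$. Since $\Phi\circ\Phi$ is increasing and $\xi^{(0)}\le\xi^{(2)}$, the even terms increase to some $x\le z$. The odd terms then tend to $y=\Phi(x)$, and $\Phi(y)=x$.

If $x<z$, the sequence does not converge, and $|\Phi'(z)|>1$ by Lemma 4.1. If $x=z$, the sequence converges to $z$. In that case the ratios $|\xi^{(n+1)}-z|/|\xi^{(n)}-z|$ tend to $|\Phi'(z)|$, which therefore cannot exceed 1. ∎

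*Proof of Theorem 1.2.* By Theorem 1.1 and Lemma 4.2, there are multiple Gibbs measures exactly when
$$|\Phi'(z)|=\frac{q(b^2-ac)z}{(a+bz)(b+cz)}>1,$$
that is, when $Q(z)<0$. By the arithmetic–geometric mean inequality,
$$\min_{\alpha>0}\frac{Q(\alpha)}{\alpha}=2b\sqrt{ac}+(1-q)b^2+(1+q)ac=\big(b+\sqrt{ac}\big)\big((q+1)\sqrt{ac}-(q-1)b\big).$$
So $Q$ takes a negative value on $(0,\infty)$ if and only if (1.2) holds. When it does, $Q$ is negative precisely between two roots $0<\alpha_-<\alpha_+$, because $Q(0)>0$ and $bc>0$. By (4.2) and the monotonicity of $J$, the condition $\alpha_-<z<\alpha_+$ is the same as $J(\alpha_-)<\nu<J(\alpha_+)$. ∎

## 5. Examples

We first check the hypotheses for the weights of interest, and then show that Theorem 1.1 needs some hypothesis on the weights.

**Lemma 5.1.** *Condition (1.1) holds whenever $\Lambda_n/\Lambda_{n-1}$ is nonincreasing for $1\le n\le C_E$. For $\lambda_i=\lambda^i/i!$ and for $\lambda_i=\lambda^i$, this ratio is strictly decreasing.*

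Assumption 1.1 of [9], which is imposed for every capacity, says exactly that the ratio is strictly decreasing.

*Proof.* Put $L(n)=\Lambda_{\min(n,C_E)}$ for $n\ge0$ and $L(n)=0$ for $n<0$, so that $M(i,j)=L(C-i-j)$. With $n=C-k-l$, $d=k-i$ and $d'=l-j$, inequality (1.1) reads
$$L(n+d+d')L(n)\le L(n+d)L(n+d').$$
This is trivial for $n<0$. For $n\ge0$, it holds because $L(m+1)/L(m)$ is nonincreasing in $m\ge0$.

For either family of weights, each term of $\Lambda_{n-1}/\lambda_n=\sum_{k=1}^n\lambda_{n-k}/\lambda_n$ is positive and nondecreasing in $n$, and the number of terms grows. Hence $\Lambda_n/\Lambda_{n-1}=1+\lambda_n/\Lambda_{n-1}$ decreases strictly. ∎

**Example 5.2.** Take $q=2$, $C=C_E=2$, $C_V=1$, $(\lambda_0,\lambda_1,\lambda_2)=(1,1,47)$ and $\nu=343$. Then
$$\Phi(t)=343\left(\frac{2+t}{49+2t}\right)^2$$
is increasing and bounded, so $\xi^{(n)}$ converges. However, $\Phi(7)=7$ and $\Phi(28)=28$. By Lemma 3.1, there are multiple Gibbs measures.

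## 6. Concluding remarks

For Theorem 1.2 alone, the likelihood ratio order can be dispensed with. When $C_V=1$, Lemma 3.2 follows directly from the fact that $g$ is decreasing on $[0,\infty]$.

Lemmas 4.1 and 4.2 use only $a,b,\nu>0$ and $0\le ac<b^2$. They therefore apply to the recursion of any antiferromagnetic two-spin system on a regular tree, including the hard core model, where $c=0$.

Formula (4.3) depends on the recursion being one-dimensional. It does not settle the conjecture in [9] on the uncontrolled network with $C_V=C_E=C=2$.
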